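\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\PP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fF}{\mathfrak F}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Vlasov-Maxwell-Boltzmann system near moving Maxwellians]{The Vlasov-Maxwell-Boltzmann system near moving Maxwellians: the speed of light is the threshold of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vlasov-Maxwell-Boltzmann system is neither Galilean nor Lorentz invariant, so the bulk velocity $U$ of a global Maxwellian cannot be normalized to zero. We show that $U$ decides stability. For arbitrary masses and charges, all cutoff potentials $-3<\gamma\le1$ and any uniform magnetic field, in the whole space and on the torus, the Maxwellian is nonlinearly asymptotically stable if $|U|$ is below the speed of light and nonlinearly unstable if $|U|$ is above it. In the second case arbitrarily small perturbations generate a magnetic field of fixed size, which the H-theorem then prevents from decaying. Moreover, in the whole space every solution of negative free energy, small or large, either breaks down in finite time or is unbounded.
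\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a dilute plasma of $S\ge2$ species with masses $m_s>0$ and signed charges $e_s$, not all zero. In units where the speed of light is one, the densities $F_s(t,x,v)\ge0$ and the electromagnetic field obey
\begin{equation}\label{VMB}
\begin{gathered}
\partial_tF_s+v\cdot\nabla_xF_s+\frac{e_s}{m_s}(\mathbf E+v\times\mathbf B)\cdot\nabla_vF_s=\sum_rQ_{sr}(F_s,F_r),\\
\partial_t\mathbf E-\nabla\times\mathbf B=-\sum_se_s\int vF_s\,dv,\qquad \partial_t\mathbf B+\nabla\times\mathbf E=0,\\
\nabla\cdot\mathbf E=\sum_se_s\int F_s\,dv,\qquad\nabla\cdot\mathbf B=0.
\end{gathered}
\end{equation}
Here $v\in\R^3$ and $x\in\Omega$, where $\Omega$ is $\R^3$ or a periodic box $\T^3$. The collision operators are
\begin{gather*}
Q_{sr}(F,G)=\int_{\R^3\times\mathbb S^2}|v-u|^\gamma\,\mathbf b_{sr}\Big(\frac{(v-u)\cdot\omega}{|v-u|}\Big)\{F(v')G(u')-F(v)G(u)\}\,d\omega\,du,\\
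v'=v-\frac{2m_r}{m_s+m_r}[(v-u)\cdot\omega]\omega,\qquad u'=u+\frac{2m_s}{m_s+m_r}[(v-u)\cdot\omega]\omega .
\end{gather*}
Throughout, $-3<\gamma\le1$, and each $\mathbf b_{sr}=\mathbf b_{rs}$ is even, bounded, nonnegative and not almost everywhere zero. This covers Grad's cutoff kernels, from very soft potentials to hard spheres.

The global Maxwellian equilibria of \eqref{VMB} are
\begin{equation}\label{equil}
F_s=n_s\Big(\frac{m_s}{2\pi T^\circ}\Big)^{3/2}e^{-\frac{m_s|v-U|^2}{2T^\circ}},\qquad \mathbf B=B^\circ,\qquad\mathbf E=-U\times B^\circ,
\end{equation}
where $n_s,T^\circ>0$, $\sum_se_sn_s=0$, and $U,B^\circ\in\R^3$ are arbitrary. Their stability theory began with Guo \cite{Guo03} and reached very soft potentials, in the whole space, in the work of Duan, Lei, Yang and Zhao \cite{DLYZ}. These works take $U=0$. For the Boltzmann and Vlasov-Poisson-Boltzmann equations that is a harmless normalization. In \eqref{VMB}, however, the kinetic part is Galilean and the Maxwell part is Lorentzian, and no symmetry removes $U$. The purpose of this paper is to determine which of the equilibria \eqref{equil} are stable.

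Dividing $m_s$ by $T^\circ$ and $e_s,\mathbf E,\mathbf B$ by $\sqrt{T^\circ}$, we may assume $T^\circ=1$. Put $\mu_s=n_s(m_s/2\pi)^{3/2}e^{-m_s|v|^2/2}$ and define the perturbation $z=(f,D,B)$ in the moving frame by
\[
F_s(t,x+Ut,v+U)=\mu_s+\sqrt{\mu_s}f_s,\qquad (\mathbf E,\mathbf B)(t,x+Ut)=(-U\times B^\circ+D,\ B^\circ+B).
\]
We set
\[
E=D+U\times B,\qquad H=B-U\times D,
\]
and usually omit the species index. The system becomes
\begin{equation}\label{f}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+\frac em(v\times B^\circ)\cdot\nabla_vf+Lf-eE\cdot v\sqrt\mu=g,\\
\partial_tD-\nabla\times H=-j,\qquad\partial_tB+\nabla\times E=0,\\
\nabla\cdot D=\rho,\qquad\nabla\cdot B=0,
\end{cases}
\end{equation}
where $(\rho,j)=\sum_se_s\int(1,v)\sqrt{\mu_s}f_s\,dv$ and
\begin{equation}\label{g}
g=\Gamma(f,f)-\frac em(E+v\times B)\cdot\nabla_vf+\frac e2E\cdot vf.
\end{equation}
The operators $L$ and $\Gamma$ are recalled in Section 2. Initial data always satisfy the last line of \eqref{f} and $\mu+\sqrt\mu f_0\ge0$. On $\T^3$ they also satisfy $\int B_0\,dx=0$.

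\begin{theorem}\label{main}
Let $\Omega=\R^3$ or $\T^3$, and consider any equilibrium \eqref{equil}.
\begin{itemize}
\item[(i)] If $|U|<1$, it is nonlinearly asymptotically stable.
\item[(ii)] If $|U|>1$, it is nonlinearly unstable. Arbitrarily small smooth perturbations produce a field $B$ whose $L^2$ norm exceeds a fixed constant from some time on.
\item[(iii)] If $|U|>1$ and $\Omega=\R^3$, there is an explicit open set of data, with the equilibrium on its boundary, none of which gives a global solution bounded in Sobolev norms.
\end{itemize}
\end{theorem}

The precise statements, including the norms, are Theorems \ref{Th1}--\ref{Th3} in Section 2, where we also discuss earlier work and the ideas of the proofs. Section 3 contains the proofs. Several technical estimates are deferred to the appendix.

\section{Main results}

Write $\langle f_1,f_2\rangle=\sum_s\int f_{1s}\overline{f_{2s}}\,dv$. The collision terms in \eqref{f} are
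\[
\Gamma_s(f_1,f_2)=\mu_s^{-1/2}\sum_rQ_{sr}(\sqrt{\mu_s}f_{1s},\sqrt{\mu_r}f_{2r}),\qquad Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu).
\]
The operator $L$ is symmetric and nonnegative. The orthogonal projection onto its null space has the form
\[
(\PP f)_s=\{a_s+m_sb\cdot v+c(m_s|v|^2-3)\}\sqrt{\mu_s},\qquad\text{and we write}\quad h=f-\PP f.
\]
(Zeros of $\mathbf b_{sr}$ create no extra collision invariants. By the Funk-Hecke formula, a function on $\mathbb S^2$ that is unchanged by deflections through a set of angles of positive measure is constant.) Neutrality gives $\PP(ev\sqrt\mu)=0$, so $j$ depends only on $h$.

From now on $F=\mu+\sqrt\mu f$. The \emph{free energy} relative to \eqref{equil} is
\[
\cF=\sum_s\iint\Big(F_s\log\frac{F_s}{\mu_s}-F_s+\mu_s\Big)dv\,dx+\frac12\int(D\cdot E+B\cdot H)\,dx.
\]
The H-theorem and Poynting's identity give
\begin{equation}\label{Hthm}
\cF(t_2)+\int_{t_1}^{t_2}\mathcal D\,dt\le\cF(t_1),
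\end{equation}
where
\[
\mathcal D=\sum_{s,r}\int|v-u|^\gamma\mathbf b_{sr}\Big(\sqrt{F_s(v')F_r(u')}-\sqrt{F_s(v)F_r(u)}\Big)^2d\omega\,du\,dv\,dx.
\]
As usual, one obtains this by multiplying the equation by $\log\frac{F+\eta\mu}{(1+\eta)\mu}$ and letting $\eta\to0$. The field part of $\cF$ satisfies
\begin{equation}\label{form}
D\cdot E+B\cdot H=|D|^2+|B|^2-2U\cdot(D\times B)=|E|^2+|B|^2-|U\times B|^2.
\end{equation}
This form is positive definite for $|U|<1$ and indefinite for $|U|>1$. In the latter case
\begin{equation}\label{lower}
\cF\ge-\tfrac12(|U|^2-1)\|B\|_{L^2}^2.
\end{equation}

\subsection{Existing approaches}

For hard spheres, the Maxwellian at rest was proved stable by Guo \cite{Guo03} on $\T^3$ and by Strain \cite{Strain} on $\R^3$. Decay rates and the spectrum were studied in \cite{DS,LYZ}. For soft potentials the collision dissipation does not control the velocity growth of the Lorentz force. Duan, Yang and Zhao \cite{DYZ} gained additional dissipation from a Gaussian weight that decreases in time. In \cite{DLYZ} this was combined with two coupled families of weighted estimates to treat $-3<\gamma<-1$ in $\R^3$ with equal masses. Related work includes \cite{LZ} on background magnetic fields, \cite{CDL} on polynomial tails, \cite{LXZ} on the one-species non-cutoff system, and \cite{WWW} on neutral mixtures with unequal masses and soft potentials.

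We know of no earlier result on \eqref{equil} for general $U$, and of no instability result for a global Maxwellian of \eqref{VMB}. The underlying mechanism is known in physics as inertial superradiance: an absorbing body that outruns a wave amplifies it. Bekenstein and Schiffer \cite{BS} derive this from thermodynamics. See also \cite{Sil} for indefinite field energies in moving media, and \cite{GAH} for instabilities caused by an entropy without a maximum.

\subsection{Difficulties for moving Maxwellians}

When $|U|<1$, the energy is positive, but the force field $E$ is not the field $D$ that satisfies Gauss's law. The usual separate estimates for the electric and magnetic dissipation become coupled, and they must be closed up to the sharp value $|U|=1$.

When $|U|>1$, indefiniteness of $\cF$ does not by itself give instability. The dissipation sees only $h$, and the linearized system has undamped modes. Passing to the nonlinear problem also loses a velocity derivative and a velocity weight. Finally, Theorem \ref{main}(iii) has no smallness assumption.

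We use the following notation.
\begin{itemize}
\item $C$ and $c_*$ are large and small positive constants that may change from line to line. They may depend on the equilibrium and on the fixed parameters.
\item $|f|$ is the $L^2_v$ norm, $|f|_\nu=|\jv^{\gamma/2}f|$, and $|z|^2=|f|^2+|D|^2+|B|^2$. The corresponding $L^2_x$ norms are $\|\cdot\|$ and $\|\cdot\|_\nu$. The bracket $\langle\cdot,\cdot\rangle$ also denotes the Hermitian product of vectors and matrices.
\item $\|\cdot\|_{H^n}$ involves $x$-derivatives only, and $\|\cdot\|_{H^n_{x,v}}$ involves all derivatives. We write $\partial_\beta=\partial_v^\beta$.
\item $\hat z(k)$ is the unitary Fourier transform in $x$. On $\T^3$, $dk$ is counting measure.
\item We fix $0<q_0\le1/8$ and an even integer $N\ge32$. A \emph{classical solution} has $F\ge0$ and the following bounds on each compact time interval: $(D,B)$ is bounded in $H^N$, and $e^{qm|v|^2}f$ is bounded in $H^N_{x,v}$ for some $q>0$.
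\end{itemize}

\subsection{Main results and ideas}

\begin{theorem}\label{Th1}
Let $|U|<1$, $0<\sigma\le1/100$ and $N\ge20/\sigma$. If $\Omega=\T^3$, assume that the data have the same species masses, total momentum and total energy as \eqref{equil}. If
\[
Y_0=\|e^{2q_0m|v|^2}f_0\|_{H^N_{x,v}}+\|(D_0,B_0)\|_{H^N}+\sup_k\big|(e^{2q_0m|v|^2}\hat f_0,\hat D_0,\hat B_0)\big|
\]
is sufficiently small, then \eqref{f} has a unique global classical solution, and
\[
\|z(t)\|_{H^N}+(1+t)^{\frac34-\sigma}\|z(t)\|+(1+t)^{\frac32-4\sigma}\sup_x|z(t,x)|\lesssim Y_0.
\]
\end{theorem}

The last term of $Y_0$ is bounded by the corresponding $L^1_x$ norm.

\begin{theorem}\label{Th2}
Let $|U|>1$ and $\Omega=\R^3$ or $\T^3$. There exist $\varepsilon_0>0$, divergence-free fields $D_*,B_*$ with bounded, compactly supported Fourier transforms, and sequences $\delta_n\to0$ and $T_n\le C|\log\delta_n|$ with the following property. The classical solution with data $(0,\delta_nD_*,\delta_nB_*)$ exists on $[0,T_n]$, and $\cF(T_n)\le-\varepsilon_0$. Consequently every continuation with $\cF(t)\le\cF(T_n)$, classical or not, satisfies
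\[
\|B(t)\|^2\ge\frac{2\varepsilon_0}{|U|^2-1}\qquad\text{for all }t\ge T_n.
\]
\end{theorem}

\begin{theorem}\label{Th3}
Let $|U|>1$, $\Omega=\R^3$ and $0<\varrho<3/2$. No global classical solution with $\cF(0)<0$ satisfies
\begin{equation}\label{bounded}
\sup_{t\ge0}\Big\{\|\jv^{10}f\|_{H^6_{x,v}}+\|(D,B)\|_{H^6}+\|B\|_{\dot H^{-\varrho}}\Big\}<\infty.
\end{equation}
\end{theorem}

\begin{remark}\rm
\leavevmode
\begin{itemize}
\item The proof of Theorem \ref{Th1} shows that its solutions in $\R^3$ do satisfy \eqref{bounded}.
\item Take $f_0=0$, $\hat D_0\perp k$ and $\hat B_0=\frac k{|k|}\times\hat D_0$, supported in the \emph{Cherenkov cone} $\mathcal C=\{k:U\cdot k>|k|\}$, and add the conjugate modes at $-k$. By \eqref{form}, $\cF(0)<0$ whenever $D_0\ne0$. So Theorem \ref{Th3} applies to such a light pulse at every nonzero amplitude.
\item On $\T^3$ the field $B$ has mean zero. Theorem \ref{Th2} therefore keeps the solution away from all the equilibria \eqref{equil}.
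\item In vacuum, $|U|>1$ lies outside the physical range of the Newtonian model. The regime is meaningful when the unit speed in \eqref{VMB} is the phase speed of light in a background dielectric.
\item We do not settle the case $|U|=1$. On $\T^3$, if $U$ is then parallel to a frequency $k$, there are steady solutions $f=0$, $B=B(U\cdot x)\perp U$, $D=-U\times B$ of arbitrarily small size, so perturbations need not decay. We also do not decide between finite-time breakdown and unbounded growth in Theorem \ref{Th3}. The regularity in Theorem \ref{Th1} is not optimized and is much higher than in \cite{DLYZ}.
\end{itemize}
\end{remark}

The main ideas are as follows.

(i) For $|U|<1$ we use interactive functionals in the manner of \cite{DS}. One of them is built from the vector potential, and its derivative reproduces exactly the form \eqref{form}. It therefore gives dissipation of the fields on the whole range $|U|<1$.

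(ii) In the weighted estimate each velocity derivative carries the factor $(\jv^{-6}+\tau(t)^2)^{1/2}$. This merges the velocity weights and the time weights of \cite{DLYZ} into one functional, which serves for both stability and instability. We also use the Gaussian weight of \cite{DYZ} and, following \cite{Guo12}, polynomial weights that decrease with the order of differentiation.

(iii) For $|U|>1$, linear solutions without dissipation have zero free energy, and in $\mathcal C$ they vanish. Negative free energy in $\mathcal C$ must therefore grow exponentially. A normal form based on velocity averaging \cite{GLPS} shows that high frequencies grow slowly. This allows a bootstrap of Guo-Strauss type \cite{GS}.

(iv) For Theorem \ref{Th3}, a compactness argument in the spirit of \cite{Des} and a Pohozaev identity show that a bounded solution tends to zero uniformly. It then becomes asymptotically linear, and (iii) gives a contradiction.

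\section{Proofs of the main results}

\subsection{Preliminaries}

The three lemmas of this subsection are proved in the appendix. For equal masses, estimates like those of the first one are classical; see \cite{Guo03,SG}.

\begin{lemma}\label{coll}
Let $w_0=e^{qm\jv^2}$ and $w=\jv^pw_0$, with $p\ge0$ and $0\le q\le1/8$. The following hold uniformly in $q$.
\begin{itemize}
\item[(i)] $L=\nu-K$ with $\nu\sim\jv^\gamma$ and $K$ bounded on $L^2_v$. Moreover $\langle Lf,f\rangle\gtrsim|h|_\nu^2$.
\item[(ii)] $\re\langle w^2\partial_\beta Lf,\partial_\beta f\rangle\ge c_*|w\partial_\beta f|_\nu^2-C\sum_{|\beta'|<|\beta|}|w\partial_{\beta'}f|_\nu^2-C|f|^2$.
\item[(iii)] There is a symmetric expression $\mathcal T(f_1,f_2)$, positive and bilinear in the pointwise absolute values of $f_1,f_2$, such that, pointwise in $v$,
\[
|w\partial_\beta\Gamma(f_1,f_2)|\lesssim\sum_{\beta_1+\beta_2\le\beta}\big\{\mathcal T(w\partial_{\beta_1}f_1,w_0\partial_{\beta_2}f_2)+\mathcal T(w_0\partial_{\beta_1}f_1,w\partial_{\beta_2}f_2)\big\},
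\]
and $|\langle\mathcal T(f_1,f_2),\varphi\rangle|\lesssim|\jv^3f_1|_{L^\infty_v}|f_2|_\nu|\varphi|_\nu$.
\end{itemize}
\end{lemma}

In particular, for $\ell\ge0$,
\begin{equation}\label{Gam}
|\jv^\ell\Gamma(f_1,f_2)|+|\jv^\ell\Gamma(f_2,f_1)|\lesssim|\jv^{\ell+4}f_1|_{L^\infty_v}|\jv^{\ell+2}f_2|.
\end{equation}

Let $q(t)\in[q_0/2,q_0]$ and $\tau(t)\in(0,1]$ be $C^1$ functions with $q'<0$ and $\tau'\le0$. For a small constant $\eta>0$ and $n\le N$, define
\begin{gather*}
\kappa=(\jv^{-6}+\tau^2)^{1/2},\qquad w_{i,l}=\jv^{8(2N-i-l)}\kappa^le^{qm\jv^2},\\
f_{i,l}=\eta^lw_{i,l}\nabla_x^i\nabla_v^lf,\qquad W_n=\sum_{i+l\le n}\|f_{i,l}\|^2,\qquad N'=\frac N2+4.
\end{gather*}
Note that $w_{i,l}\ge\jv^{5N}e^{qm\jv^2}$ for every choice of $\tau$.

\begin{lemma}\label{weighted}
There are $\eta,\varepsilon_*,c_*,C>0$, independent of the functions $q$ and $\tau$, with the following property. While $W_{N'}+\|z\|_{H^N}^2\le\varepsilon_*$, a solution of \eqref{f} satisfies, for $n=N'$ and $n=N$,
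\[
\frac d{dt}W_n+\sum_{i+l\le n}\iint\mathfrak d\,|f_{i,l}(t,x,v)|^2\,dv\,dx\le C\|z\|_{H^n}^2,
\]
where
\[
\mathfrak d=c_*\big(\jv^\gamma+|q'|\jv^2\big)-C\tau-C\tau^{-1}\|(D,B)\|_{W^{1,\infty}}\jv.
\]
\end{lemma}

Local solvability follows from the positivity-preserving iteration of \cite{Guo03}. Indeed, on a bounded time interval $\tau$ and $|q'|$ are bounded below. Every coefficient in the proof of Lemma \ref{weighted} then grows at most like $\jv$, and is absorbed by $|q'|\jv^2$ up to a constant, with no smallness needed. The iterates are bounded in $W_N+\|z\|_{H^N}^2$ and contract in the $L^2$ norm with weight $e^{qm\jv^2}$. This gives a unique classical solution, which continues as long as $W_N+\|z\|_{H^N}^2$ stays bounded.

Fix $\sigma\in(0,1/100]$ and put $\ell=8/\sigma$, $p=\ell+4$ and $z^\ell=(\jv^\ell f,D,B)$. We use the norms
\[
\|z\|_X=\sup_k|\hat z^\ell|+\|z^\ell\|_{H^{11}},\qquad\|z\|_Y=\int\jk|\hat z|\,dk+\|\nabla_x^2z\|,
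\]
the low-order quantity
\[
A=\|\jv^pf\|_{H^{13}_{x,v}}+\|(D,B)\|_{H^{13}},
\]
and $|g|_{-1}=\sup\{|\langle g,\psi\rangle|:|\psi(v)|+|\nabla\psi(v)|\le\mu^{1/4}(v)\}$.

\begin{lemma}\label{nonlin}
Let $\Upsilon=\|z\|_YW_N^{1/2}+A(\|\jv^pf\|_{H^N}+\|z\|_{H^N})$. The term \eqref{g} satisfies
\begin{gather*}
\|(g,0,0)\|_X+\sup_k\jk^2|\hat g|\lesssim A^2,\qquad\int\jk^{2N}|\hat g|_{-1}^2\,dk\lesssim\Upsilon^2,\\
|(g,f)_{H^N}|\lesssim\|z\|_Y\|z\|_{H^N}^2+\Upsilon\|\jv^{\gamma/2}h\|_{H^N}.
\end{gather*}
\end{lemma}

\subsection{Some estimates for the linearized system}

Let $S(t)$ be the solution operator of \eqref{f} with $g=0$. Since $\langle g,e\sqrt\mu\rangle=0$, the source $(g,0,0)$ satisfies the constraints, and Duhamel's formula applies. A \emph{mode} is a solution of the linear system at a fixed frequency $k$. For modes we drop the hats. They satisfy
\begin{equation}\label{modeF}
\fF'=-2\langle Lf,f\rangle,\qquad\text{where}\quad\fF=|f|^2+\re\{\langle D,E\rangle+\langle B,H\rangle\}.
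\end{equation}
The quadratic part of $\cF$ is $\cF_2=\frac12\int\fF\,dk$.

By the constraints, the equations for $y=(D,B)$ can also be written as
\begin{equation}\label{Mk}
y'=iM(k)y-(j+U\rho,0),\qquad M(k)y=(U\cdot k)y+(k\times B,-k\times D).
\end{equation}
The matrix $M(k)$ is Hermitian. Hence, in the presence of a source $g$,
\begin{equation}\label{plain}
\tfrac12(|z|^2)'+\langle Lf,f\rangle=\re\{\langle g,f\rangle+\langle j,U\times B\rangle-\langle U\rho,D\rangle\}.
\end{equation}
In particular $|z(t)|\le e^{Ct}|z(0)|$ for modes, uniformly in $k$.

On $\T^3$, let $\Pi$ be the orthogonal projection onto the $x$-independent states with $f=\PP f$, $D=-b\times B^\circ$ and $B=0$. On $\R^3$ put $\Pi=0$.

\begin{lemma}\label{decay}
Let $|U|<1$ and $d=\frac34(1-\sigma)$. Then $\Pi$ commutes with $S(t)$, and $z(t)=S(t)(I-\Pi)z_0$ satisfies
\[
\sup_k|\hat z(t)|+(1+t)^d\|z(t)\|+(1+t)^{2d}\|z(t)\|_Y\lesssim\|z_0\|_X.
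\]
\end{lemma}

\begin{proof}
In the appendix we construct, for every mode, a functional $\mathfrak E\sim|z|^2$ with
\begin{equation}\label{Lyap}
\mathfrak E'+c_*r(k)\big(|f|_\nu^2+|D|^2+|B|^2\big)\le0,\qquad r(k)=|k|^2\jk^{-6}.
\end{equation}
At $k=0$ on $\T^3$ this holds with $r=1$ on the range of $I-\Pi$. The commutation is also checked there.

By Lemma \ref{coll}(ii), $(|\jv^\ell f|^2)'\lesssim|z|^2\lesssim|z_0|^2$. Hence for $t\le T$ and $R\ge1$,
\[
|f|^2\le R^3|f|_\nu^2+CR^{-2\ell}(1+T)|z_0^\ell|^2.
\]
Insert this in \eqref{Lyap} with $R=(1+T)^{\sigma/3}$. Gronwall's inequality gives
\[
|z(T)|\lesssim\big\{e^{-c_*r(k)T^{1-\sigma}}+(1+T)^{-2}\big\}|z_0^\ell|.
\]
For $|k|\le1$, integrate this bound using $\sup_k|\hat z_0^\ell|$. For $|k|\ge1$, the $L^2$ and $Y$ norms are bounded by the $H^3$ norm, and $|k|^{-8}e^{-c_*r(k)T^{1-\sigma}}\lesssim(1+T)^{-2(1-\sigma)}$.
\end{proof}

The next lemma drives both instability theorems.

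\begin{lemma}\label{growth}
Let $|U|>1$, let $\mathcal K\subset\R^3\setminus\{0\}$ be compact, and let $\delta>0$. There is $c_1>0$ such that every mode with $k\in\mathcal K$ and $\fF(0)\le-\delta|z(0)|^2$ satisfies
\[
\fF(1)\le\fF(0)-c_1|z(0)|^2.
\]
If $\mathcal K\subset\mathcal C$, one may take $\delta=0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are modes $z_n$ with $k_n\to k\in\mathcal K$, $|z_n(0)|=1$, $\fF_n(0)\le-\delta$ and $\int_0^1|h_n|_\nu^2\,dt\to0$. They are bounded and weakly equicontinuous on $[0,1]$. A subsequence therefore converges weakly at every time to a mode $z$ with $h=0$. The fields lie in $\mathbb C^6$ and converge strongly, so $\fF(0)\le-\delta$. Also $\fF_n(0)\le0$ forces $|f_n(0)|\lesssim|(D_n,B_n)(0)|$, so $(D,B)(0)\ne0$.

Since $f=\PP f$, the kinetic equation is the polynomial identity
\[
(\partial_t+ik\cdot v)\{a_s+m_sb\cdot v+c(m_s|v|^2-3)\}=e_s(E+b\times B^\circ)\cdot v.
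\]
The terms of degree three, two, one and zero give in turn $c=0$, $b=0$, $ika_s=e_sE$ and $a_s'=0$. Thus, for a constant $\psi$,
\[
E=ik\psi,\qquad a_s=e_s\psi,\qquad j=0,\qquad\rho=Z\psi,\qquad\text{where }Z=\sum_sn_se_s^2.
\]
It follows that $B$ and $D=E-U\times B$ are constant in time. So $k\times H=0$, that is, $H=ik\chi$. Now $\langle B,H\rangle=0$ and $\langle D,E\rangle=-Z|\psi|^2=-|f|^2$. Hence $\fF=0$, which is a contradiction if $\delta>0$.

For the last assertion we use the identities
\begin{equation}\label{invert}
\begin{aligned}
(1-|U|^2)D&=E-U\times H-(U\cdot E)U,\\
(1-|U|^2)B&=H+U\times E-(U\cdot H)U.
\end{aligned}
\end{equation}
Taking their scalar products with $ik$ gives
\[
(1-|U|^2)Z\psi=\{(U\cdot k)^2-|k|^2\}\psi,\qquad0=\{(U\cdot k)^2-|k|^2\}\chi.
\]
For $k\in\mathcal C$ the expression in braces is positive, while $1-|U|^2<0$. So $\psi=\chi=0$ and $D=B=0$, again a contradiction.
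\end{proof}

\begin{lemma}\label{high}
Let $U\in\R^3$ and $\lambda>0$. There are $k_0$ and Hermitian forms $\mathfrak H_k$ with $\frac12|z|^2\le\mathfrak H_k\le2|z|^2$ such that, for modes with a source $g$,
\[
\mathfrak H_k'\le\frac\lambda2\mathfrak H_k+C\mathbf 1_{|k|\le k_0}|z|^2+2\re\langle g,f\rangle+C|g|_{-1}|z|.
\]
\end{lemma}

\begin{proof}
For $|k|\le k_0$ take $\mathfrak H_k=|z|^2$ and use \eqref{plain}. For large $|k|$, let $y_1,\dots,y_6$ be the coordinates of $y$ in an orthonormal eigenbasis of $M(k)$. Then $y_n'=i\omega_ny_n+O(|f|)$ with $\omega_n$ real. The last two terms of \eqref{plain} have the form $\re\sum_n\langle f,\varphi_n\rangle\overline{y_n}$, where the $\varphi_n$ are bounded linear combinations of $e\sqrt\mu$ and the components of $ev\sqrt\mu$. Put
\[
\zeta_n=k\cdot v+\omega_n,\qquad\psi_n=\frac{\zeta_n\varphi_n}{\zeta_n^2+|k|^{3/2}}.
\]
Integrating first in the direction of $k$, we find $|\varphi_n-\zeta_n\psi_n|\lesssim|k|^{-1/8}$ in $L^2_v$. Pointwise, $|\psi_n|+|\nabla_v\psi_n|\lesssim|k|^{-1/2}\mu^{1/4}$. Moving $L$ and the magnetic term onto $\psi_n$, we obtain
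\[
\big(\langle f,\psi_n\rangle\overline{y_n}\big)'=-i\langle f,\zeta_n\psi_n\rangle\overline{y_n}+O\big(|k|^{-1/2}|z|^2+|g|_{-1}|z|\big).
\]
So $\mathfrak H_k=|z|^2+2\operatorname{Im}\sum_n\langle f,\psi_n\rangle\overline{y_n}$ satisfies
\[
\mathfrak H_k'\le C|k|^{-1/8}|z|^2+2\re\langle g,f\rangle+C|g|_{-1}|z|.
\]
It remains to take $k_0$ large.
\end{proof}

Let $\mathcal V$ be the Banach space of real data $(0,D,B)$ with $\nabla\cdot D=\nabla\cdot B=0$, of mean zero if $\Omega=\T^3$, with the norm $\sup_k\jk^2|(\hat D,\hat B)|$. It embeds in $L^2$. Define
\[
\Lambda=\inf\big\{\lambda:\ \sup_{t\ge0}e^{-\lambda t}\|S(t)\|_{\mathcal V\to L^2}<\infty\big\}.
\]

\begin{lemma}\label{semigroup}
If $|U|>1$, then $0<\Lambda<\infty$. Moreover, if $g$ is real and $\langle g,e\sqrt\mu\rangle=0$, then
\[
\|S(t)(g,0,0)\|\lesssim e^{5\Lambda t/4}\sup_k\jk^2|\hat g|.
\]
\end{lemma}

\begin{proof}
By \eqref{plain}, $\Lambda<\infty$. Take a pulse as in Remark 2.1, with frequencies in a compact subset of $\mathcal C$ and in its reflection. The open cone $\mathcal C$ contains lattice points, so this is also possible on $\T^3$. Since $-\fF\lesssim|z|^2$, Lemma \ref{growth} with $\delta=0$ gives $-\fF(n+1)\ge(1+c_*)(-\fF(n))$ for these modes. Hence $\Lambda>0$.

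For the second claim, let $(f^0,D^0)$ solve the linear electrostatic problem with data $(g,0)$. This consists of the first line of \eqref{f}, with zero right side and $E=D^0$, together with $\partial_tD^0=-j^0_\parallel$. Here $j_\parallel$ is the component along $k$, and $j_\parallel=j$ at $k=0$. At each frequency $|\hat f^0|^2+|\hat D^0|^2$ is nonincreasing, and $|k||\hat D^0|=|\hat\rho^0|$.

The triple $(f^0,D^0,0)$ solves the full linear system up to the residual
\[
G=j^0-j^0_\parallel+\nabla\times(U\times D^0)
\]
in the equation for $D$. This residual is divergence free, has mean zero on $\T^3$, and satisfies $|\hat G|\lesssim|\hat f^0|\le|\hat g|$. Thus $(0,G,0)\in\mathcal V$, and the claim follows from
\[
S(t)(g,0,0)=(f^0,D^0,0)(t)-\int_0^tS(t-s)(0,G(s),0)\,ds.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{Th1}}

Choose
\[
q(t)=\frac{q_0}2\big(1+(1+t)^{-1/100}\big),\qquad\tau=\tau_0|q'|^{3/5}.
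\]
Since $\gamma>-3$, the weighted arithmetic-geometric mean inequality gives
\[
\jv^\gamma+|q'|\jv^2\ge\max\big\{|q'|^{3/5},\,|q'|^{4/5}\jv\big\}.
\]
We fix $\tau_0$ small. Then $\mathfrak d\ge0$ in Lemma \ref{weighted} as soon as
\begin{equation}\label{need}
\|(D,B)\|_{W^{1,\infty}}\le c_*|q'|^{7/5}\sim(1+t)^{-1.414}.
\end{equation}
Put $d'=2d-2\sigma\ge1.465$. Suppose that the solution exists on $[0,T]$ and that
\[
M=\sup_{t\le T}\Big\{(1+t)^d\|z\|+(1+t)^{d'}\|z\|_Y+\|z\|_{H^N}+W_{N'}^{1/2}+(1+t)^{-1/2}W_N^{1/2}\Big\}
\]
is small. Then \eqref{need} holds. We show that $M\lesssim Y_0+M^{3/2}$, uniformly in $T$.

\emph{Decay.} Interpolate first in the number of derivatives and then, by H\"older's inequality, in the velocity weight. With $\theta=14/N$ this gives
\[
A\lesssim\|z\|^{1-\theta}\big(W_N^{1/2}+\|z\|_{H^N}\big)^\theta\lesssim M(1+t)^{-d+\sigma},
\]
because $N\ge20/\sigma$. By Lemma \ref{nonlin}, $\|(g,0,0)\|_X\lesssim M^2(1+t)^{-d'}$.

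On $\T^3$, the conservation laws for the masses, for the momentum $\sum_s\iint m_svF_s+\int\mathbf E\times\mathbf B$ of \eqref{VMB}, and for the energy give
\[
\int a_s\,dx=0,\qquad\Big|\int(\bar mb+D\times B^\circ)\,dx\Big|+\Big|\int c\,dx\Big|\lesssim\|(D,B)\|^2,
\]
where $\bar m=\sum_sn_sm_s$. These integrals determine $\Pi z$, so $\|\Pi z\|_Y\lesssim M^2(1+t)^{-2d}$. Since $1<d'<2d$, Duhamel's formula and Lemma \ref{decay} yield in both domains
\begin{equation}\label{dec}
\sup_k|\hat z|+(1+t)^d\|z\|+(1+t)^{d'}\|z\|_Y\lesssim Y_0+M^2.
\end{equation}

\emph{The unweighted energy.} Let $\mathcal E=\sum_{|\alpha|\le N}\cF_2(\partial_x^\alpha z)$. By \eqref{form}, $\mathcal E\sim\|z\|_{H^N}^2$. By \eqref{modeF} and Lemmas \ref{coll}(i) and \ref{nonlin},
\[
\mathcal E'\lesssim\|z\|_Y\|z\|_{H^N}^2+\Upsilon^2.
\]
H\"older's inequality gives $\|\jv^pf\|_{H^N}\lesssim\|f\|_{H^N}^{1-\sigma}W_N^{\sigma/2}$. Therefore
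\[
\Upsilon\lesssim M^2\big\{(1+t)^{1/2-d'}+(1+t)^{2\sigma-d}\big\},
\]
which is square integrable in time. Hence $\|z\|_{H^N}\lesssim Y_0+M^{3/2}$.

\emph{The weighted energies.} We interpolate between $\|\nabla_x^2z\|$ and $\|z\|_{H^N}$. Since $(N-N')/(N-2)\ge2/5$, the bound \eqref{dec} gives
\[
\|z\|_{H^{N'}}\lesssim(Y_0+M^{3/2})(1+t)^{-0.58},
\]
which is square integrable. Lemma \ref{weighted} with $\mathfrak d\ge0$ now yields
\[
W_{N'}+(1+t)^{-1}W_N\lesssim(Y_0+M^{3/2})^2.
\]

Thus $M\lesssim Y_0+M^{3/2}$. For small $Y_0$, the continuity argument gives a global solution with $M\lesssim Y_0$. The bounds on $W_{N'}$ and $\sup_k|\hat z|$ also give \eqref{bounded} in $\R^3$. \qed

\subsection{The proof of Theorem \ref{Th2}}

\emph{Choice of the data.} Let $\lambda=3\Lambda/4$. By the uniform boundedness principle, there is $z_*=(0,D_*,B_*)\in\mathcal V$ for which $e^{-\lambda t}\|S(t)z_*\|$ is unbounded. By Lemma \ref{high}, the frequencies $|k|>k_0$ grow at most like $e^{\lambda t/4}$. We may therefore assume that $\hat z_*$ is supported in $|k|\le k_0$.

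For large $n$, let $T_n$ be the first time at which $e^{-\lambda t}\|S(t)z_*\|=n$. Then $T_n\to\infty$. For a small $\varepsilon>0$, independent of $n$, put $\delta_n=\varepsilon/\|S(T_n)z_*\|$. Write $T=T_n$ and $z^L=\delta_nS(t)z_*$. By construction,
\begin{equation}\label{record}
\|z^L(t)\|\le\varepsilon_t:=\varepsilon e^{-\lambda(T-t)}\quad(0\le t\le T),\qquad\|z^L(T)\|=\varepsilon.
\end{equation}
Taking $t=0$ shows that $\delta_n\lesssim\varepsilon e^{-\lambda T_n}$. Hence $\delta_n\to0$ and $T_n\le C|\log\delta_n|$.

\emph{The nonlinear solution follows $z^L$.} Choose $q(t)=q_0(1-\frac12e^{-\lambda(T-t)})$. Choose $\tau$ constant, with $C\tau\le\lambda$ in Lemma \ref{weighted}. Let $V^2=W_N+\|z\|_{H^N}^2$, and consider an interval $[0,t_1]\subset[0,T]$ on which
\begin{equation}\label{boot}
\|z\|\le2\varepsilon_t,\qquad V\le C_1\varepsilon_t.
\end{equation}
Since $|q'|\sim\varepsilon_t/\varepsilon$, we have $\mathfrak d\ge-\lambda$ when $C_1\varepsilon$ is small. So
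\[
W_N'\le\lambda W_N+C\|z\|_{H^N}^2.
\]
Let $\mathcal H=\sum_{|\alpha|\le N}\int|k^\alpha|^2\mathfrak H_k\,dk\sim\|z\|_{H^N}^2$. As $\Upsilon\lesssim V^2$, Lemmas \ref{nonlin} and \ref{high} give
\[
\mathcal H'\le\frac\lambda2\mathcal H+C\|z\|^2+CV^3.
\]
For a small fixed $\theta>0$, and for $C_1^3\varepsilon\le1$, it follows that
\[
(\mathcal H+\theta W_N)'\le\lambda(\mathcal H+\theta W_N)+C\varepsilon_t^2.
\]
Initially $W_N=0$ and $\mathcal H\lesssim\varepsilon^2e^{-2\lambda T}$, while $\varepsilon_t^2$ grows at the rate $2\lambda$. Hence $V\le C_2\varepsilon_t$, with $C_2$ independent of $C_1$, $\varepsilon$ and $n$.

Next, $5\Lambda/4<2\lambda$, so Lemmas \ref{nonlin} and \ref{semigroup} give
\begin{equation}\label{close}
\|z(t)-z^L(t)\|\lesssim\int_0^te^{5\Lambda(t-s)/4}\varepsilon_s^2\,ds\lesssim\varepsilon_t^2.
\end{equation}
With $C_1=2C_2$ and $\varepsilon$ small, both bounds in \eqref{boot} are strictly improved. So the solution exists on $[0,T]$ and satisfies \eqref{boot} and \eqref{close} there.

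\emph{The free energy at time $T$.} Put $I=\int_0^T\|j^L\|^2dt$. Since $|j|\lesssim|h|_\nu$, the identity \eqref{modeF} gives
\begin{equation}\label{FL}
\cF_2(z^L(T))\le C\delta_n^2-c_*I.
\end{equation}
In particular $\|f^L(T)\|^2\lesssim\delta_n^2+\|y^L(T)\|^2$, so that $\varepsilon\lesssim\delta_n+\|y^L(T)\|$.

Integrate $\partial_t\rho^L=-\nabla\cdot j^L$, and then \eqref{Mk}, over $[T-t_0,T]$. All frequencies are bounded by $k_0$, so \eqref{record} gives
\[
\|y^L(T)\|\lesssim(1+t_0)\big(\varepsilon e^{-\lambda t_0}+\sqrt{t_0I}\big).
\]
Fix $t_0$ large and then take $n$ large. We obtain $I\gtrsim\varepsilon^2$. By \eqref{FL} and \eqref{close},
\[
\cF_2(z(T))\le-c_*\varepsilon^2+C\varepsilon^3.
\]
For $\xi\ge-1$ we have $(1+\xi)\log(1+\xi)-\xi\le\frac12\xi^2+C|\xi|^{2+q_0}$. Apply this with $\xi=f/\sqrt\mu$. The Gaussian weight and Sobolev's inequality give
\[
\cF\le\cF_2+C\sum_s\iint\mu_s^{-q_0/2}|f_s|^{2+q_0}\,dv\,dx\le\cF_2+CV^{2+q_0}.
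\]
For small $\varepsilon$ we conclude that $\cF(T_n)\le-\frac12c_*\varepsilon^2$ for all large $n$. The lower bound on $\|B(t)\|$ follows from \eqref{lower}. \qed

\subsection{The proof of Theorem \ref{Th3}}

Suppose that a global solution satisfies \eqref{bounded} and $\cF(0)=-2c_0<0$. By \eqref{Hthm} and \eqref{lower}, $\int_0^\infty\mathcal D\,dt<\infty$.

\emph{Step 1: $\|f(t)\|_{L^\infty_{x,v}}+\|(D,B)(t)\|_{L^\infty}\to0$.}
Take any $t_n\to\infty$ and $x_n\in\R^3$. By \eqref{bounded}, the equations and the Arzel\`a-Ascoli theorem, a subsequence of $z(t_n+\cdot,x_n+\cdot)$ converges in $C^1_{\rm loc}$. The limit solves \eqref{f} for all $t\in\R$, obeys the same $H^6$ bounds, and has $\mathcal D=0$ by Fatou's lemma. Large velocities are controlled by the weight in \eqref{bounded}, so it suffices to show that this limit vanishes.

By the equality case of the H-theorem \cite{Vil}, each $F_s(t,x,\cdot)$ of the limit is either zero or a Maxwellian. The nonzero ones share their velocity and temperature. All collision terms vanish, so $F_s$ is constant along characteristics.

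The set of $(t,x)$ with $F_s(t,x,\cdot)\equiv0$ is closed. It is also open. Indeed, let $(t_0,x_0)$ belong to it. The characteristics leaving this point with $|v|\le1$ reach $x_0+\theta v+O(\theta^2)$ at time $t_0+\theta$. For small $\theta$ they cover the ball $|x-x_0|<\theta/2$, on which $F_s$ then vanishes for all $v$. Every point near $(t_0,x_0)$ is joined to this ball by a characteristic, and so lies in the set. Since $f\in L^2$, the set is not everything, and it is therefore empty.

Thus $\log(F_s/\mu_s)=a_s+m_s(b\cdot v+c|v|^2)$, with $C^1$ coefficients that tend to zero as $|x|\to\infty$. Insert this in the Vlasov equation.
\begin{itemize}
\item The cubic terms in $v$ give $\nabla c=0$, so $c=0$.
\item The quadratic terms give $\nabla b+\nabla b^T=0$, so $b$ is affine and hence zero.
\item The remaining terms give $\nabla a_s=e_sE$ and $\partial_ta_s=0$.
\end{itemize}
So $a_s=e_s\psi(x)$ and $E=\nabla\psi$, with $\psi\in H^2\cap L^\infty$. As in Lemma \ref{growth}, $j=0$, the fields are static, and $\nabla\times H=0$.

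Choose the $x_1$-axis along $U$ and write $x_\perp=(x_2,x_3)$. The divergence of the first identity in \eqref{invert} gives
\[
\Delta_\perp\psi-(|U|^2-1)\partial_1^2\psi=-(|U|^2-1)\Phi'(\psi),\qquad\Phi(\psi)=\sum_sn_s(e^{e_s\psi}-1-e_s\psi)\ge0.
\]
Multiply by $x_\perp\cdot\nabla_\perp\psi$ and integrate, using a cutoff at $|x|\sim R\to\infty$. The first term contributes nothing, because $x_\perp$ is two-dimensional. We obtain
\[
-\int|\partial_1\psi|^2\,dx=2\int\Phi(\psi)\,dx.
\]
Hence $\psi=0$, and so $f=0$ and $E=0$.

Now $\hat H$ is parallel to $k$, and the divergence of the second identity in \eqref{invert} gives $\{|k|^2-(U\cdot k)^2\}\hat H=0$. Since $H\in L^2$, we get $H=0$. By \eqref{invert}, $D=B=0$. This proves Step 1.

\emph{Step 2: the solution becomes linear.}
By Step 1 and \eqref{bounded}, $\|\jv^4f(t)\|_{L^\infty_{x,v}}\to0$. Then \eqref{g} and \eqref{Gam} give $\|g(t)\|\to0$. By Duhamel's formula,
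\begin{equation}\label{aslin}
\|z(t+1)-S(1)z(t)\|\to0\qquad(t\to\infty).
\end{equation}
On $|v|\le R$, the entropy density in $\cF$ equals $(\frac12+o(1))f^2$, uniformly as $t\to\infty$. On $|v|>R$ it is nonnegative, and $\iint_{|v|>R}f^2\lesssim R^{-20}$. Therefore $\cF_2(z(t))\le\cF(t)+o(1)\le-c_0$ for large $t$. In other words,
\[
\int\fF\,dk\le-2c_0.
\]

\emph{Step 3: contradiction.}
By \eqref{form}, $\fF\ge-(|U|^2-1)|\hat B|^2$. Since $B$ is bounded in $\dot H^{-\varrho}\cap H^1$, there is a fixed annulus $\mathcal K$ whose complement contributes at least $-c_0/2$ to the last integral. For a small fixed $\delta>0$, the frequencies in $\mathcal K$ with $\fF>-\delta|\hat z|^2$ also contribute at least $-c_0/2$. The remaining frequencies contribute at most $-c_0$, so on them
\[
\int|\hat z|^2\,dk\ge\frac{c_0}{|U|^2-1}.
\]
Apply Lemma \ref{growth} to these frequencies and \eqref{modeF} to all others. This gives $\cF_2(S(1)z(t))\le\cF_2(z(t))-c_2$, with $c_2>0$ independent of $t$. By \eqref{aslin},
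\[
\cF_2(z(t+1))\le\cF_2(z(t))-c_2/2
\]
for all large $t$. So $\cF_2(z(t))$ is unbounded below, which contradicts \eqref{bounded}. \qed

\section{Appendix}

\subsection{The proof of Lemma \ref{coll}}

We have
\[
\Gamma_s(f_1,f_2)=\sum_r\int|v-u|^\gamma\mathbf b_{sr}\sqrt{\mu_r(u)}\{f_{1s}(v')f_{2r}(u')-f_{1s}(v)f_{2r}(u)\}\,d\omega\,du.
\]
After the substitution $u\to u+v$, derivatives in $v$ fall only on $\sqrt{\mu_r}$, $f_1$ and $f_2$. For small $\delta>0$, let $\mathcal T(f_1,f_2)$ be the sum, over $s,r$ and over both orderings of $f_1,f_2$, of
\[
\int|v-u|^\gamma e^{-\delta|u|^2}\big\{|f_{1s}(v')f_{2r}(u')|+|f_{1s}(v)f_{2r}(u)|\big\}\,d\omega\,du.
\]
Conservation of energy gives $w(v)\lesssim w(v')w_0(u')+w_0(v')w(u')$, where each weight carries the mass of its own particle. This proves the pointwise bound in (iii).

For fixed $\omega$, the map $(v,u)\mapsto(v',u')$ is a measure-preserving involution that keeps $|v-u|$ unchanged. So the Cauchy-Schwarz inequality gives
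\[
|\langle\mathcal T(f_1,f_2),\varphi\rangle|^2\lesssim|\varphi|_\nu^2\iint|v-u|^\gamma|f_1(u)|^2|f_2(v)|^2\,du\,dv.
\]
Since $\int|v-u|^\gamma\langle u\rangle^{-6}du\lesssim\jv^\gamma$, part (iii) follows.

Write $L=\nu-K$, where $\nu\sim\jv^\gamma$ is the collision frequency. As $w\sqrt\mu$ has Gaussian decay, $wKf$ is bounded pointwise by a sum of integrals of the form
\[
\int|v-u|^\gamma e^{-\delta|u|^2}\big\{e^{-\delta|u'|^2}|(wf)(v')|+e^{-\delta|v'|^2}|(wf)(u')|+e^{-\delta|v|^2}|(wf)(u)|\big\}\,d\omega\,du.
\]
For any masses, $|u'-u|\sim|(v-u)\cdot\omega|$ and $|v'-u|\ge|(v-u)\times\omega|$. Hence
\[
\int_{\mathbb S^2}e^{-\delta|u|^2}\big(e^{-\delta|u'|^2}+e^{-\delta|v'|^2}+e^{-\delta|v|^2}\big)\,d\omega\lesssim e^{-\delta|u|^2/2}\langle v-u\rangle^{-1}.
\]
The same holds with the two particles exchanged. The Cauchy-Schwarz inequality and the involution now give
\begin{equation}\label{K}
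|\langle wKf,\varphi\rangle|\lesssim|\jv^{-1/2}wf|_\nu\,|\jv^{-1/2}\varphi|_\nu.
\end{equation}
Since $\gamma\le1$, $K$ is bounded on $L^2_v$.

We claim that $\mathbf 1_{|v|\le R}K$ is compact from $L^2(\jv^\gamma dv)$ to $L^2$. Restrict the integrals defining $K$ to
\[
|u|\le1/\theta,\qquad|(v-u)\cdot\omega|\ge\theta,\qquad|(v-u)\times\omega|\ge\theta.
\]
By the same Cauchy-Schwarz argument, the error tends to zero in operator norm as $\theta\to0$. On the remaining compact set, the maps from $(u,\omega)$ to $v'$, to $u'$ and to $u$ are submersions, uniformly for $|v|\le R$. For $v'$, variations of $u$ give the direction $\omega$, and variations of $\omega$ give the other two. For $u'$, variations of $u$ give $\omega^\perp$, and a variation of $\omega$ gives a component along $\omega$. So the restricted operator has a bounded, compactly supported kernel, and the claim follows.

By \eqref{K} and the claim, the form $\langle Kf,\varphi\rangle$ is compact on $L^2(\jv^\gamma dv)$. As $\langle Lf,f\rangle>0$ unless $f=\PP f$, the usual weak compactness argument gives (i).

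For (ii), use \eqref{K} on $|v|>R$. On $|v|\le R$, approximate $K$ by a finite-rank operator whose coefficients are pairings with functions in $C_c^\infty$, and integrate by parts in those pairings. For any $\theta>0$ this gives
\[
|\langle w^2K\partial_\beta f,\partial_\beta f\rangle|\le\theta|w\partial_\beta f|_\nu^2+C_\theta|f|^2.
\]
The commutator $\partial_\beta Lf-L\partial_\beta f$ consists of the Leibniz terms with fewer than $|\beta|$ derivatives on $f$. These are bounded as in (iii), with the Gaussian factor in $L^\infty_v$. \qed

\subsection{The proof of Lemma \ref{weighted}}

Apply $\nabla_x^i\nabla_v^l$ to the first line of \eqref{f}, pair with $\eta^{2l}w_{i,l}^2\nabla_x^i\nabla_v^lf$, and sum over $i+l\le n$. Put $\mathcal D_n=\sum_{i+l\le n}\|f_{i,l}\|_\nu^2$. Since $\tau'\le0$, the time derivative of the weight produces the term $c_*|q'|\jv^2$ of $\mathfrak d$.

\emph{Linear terms.} Expanding $\kappa^{2l}$ shows that $w_{i,l}^2$ is a combination, with bounded positive coefficients, of squares of the weights in Lemma \ref{coll}. So parts (ii) and (iii) of that lemma hold for $w=w_{i,l}$, uniformly in $\tau$. As $w_{i,l}\lesssim w_{i,l'}$ for $l'<l$, the operator $L$ contributes at least
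\[
(c_*-C\eta^2)\mathcal D_n-C\|f\|_{H^n}^2.
\]
The transport commutator involves $\nabla_x^{i+1}\nabla_v^{l-1}f$. Because $w_{i,l}=\kappa w_{i+1,l-1}$ and $\kappa\le\jv^\gamma+\tau$, it is bounded by $C\eta(\mathcal D_n+\tau W_n)$. We now fix $\eta$ small. The source $eE\cdot v\sqrt\mu$ contributes at most $C\|z\|_{H^n}\mathcal D_n^{1/2}$.

\emph{Field terms with $i+l$ derivatives on $f$.} The operator $(v\times(B^\circ+B))\cdot\nabla_v$ generates rotations. Its commutator with $\nabla_v^l$ acts antisymmetrically on the tensor indices, and the weight is radial. So it contributes nothing when no $x$-derivative falls on $B$.

When no derivative falls on $E$, we integrate by parts in $E\cdot\nabla_v$ and use $|\nabla_vw_{i,l}|\lesssim\jv w_{i,l}$. When one derivative falls on $E+v\times B$, we meet $\nabla_x^{i-1}\nabla_v^{l+1}f$, and $w_{i,l}\le\tau^{-1}w_{i-1,l+1}$. These terms, together with the one from $E\cdot vf$, account for the last part of $\mathfrak d$.

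\emph{Other field terms.} Each has the form $O(\jv)\nabla_x^a(D,B)\,\nabla_x^{i'}\nabla_v^{l'}f$, with
\[
i'+l'\le i+l-1,\qquad l'\le l+1,\qquad a+i'=i.
\]
The first two conditions give $\jv w_{i,l}\lesssim\jv^{-4}w_{i',l'}$. If $a\le N-2$, we put the field in $L^\infty_x$. Otherwise $i'+l'\le2$ and $i\ge N-1$, and we put the derivative of $f$ in $L^\infty_x$. The two additional $x$-derivatives preserve the first two conditions. So these terms are bounded by $C\|z\|_{H^N}\mathcal D_n$.

\emph{The collision term.} By Lemma \ref{coll}(iii), we must pair $f_{i,l}$ with $\mathcal T(w_{i,l}f_1,w_0f_2)$. Here $f_1,f_2$ are derivatives of $f$ of orders $n_1+n_2\le i+l$, each with at most $l$ velocity derivatives. We use $H^4_{x,v}\subset L^\infty_{x,v}$.

If $n_2\le N/2$, then $\|\jv^3w_0f_2\|_{L^\infty_{x,v}}\lesssim W_{N'}^{1/2}$ and $\|w_{i,l}f_1\|_\nu\lesssim\mathcal D_n^{1/2}$.

If $n_2>N/2$, then $n_1+4\le\min\{N',\,i+l-13\}$. Sobolev's inequality for $\jv^3w_{i,l}f_1$ costs at most $\jv^{3+4+12}$ in the weights, while the lower order gains $\jv^{8\cdot13}$. So $\|\jv^3w_{i,l}f_1\|_{L^\infty_{x,v}}\lesssim W_{N'}^{1/2}$, and $\|w_0f_2\|_\nu\lesssim\mathcal D_n^{1/2}$.

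In both cases the contribution is at most $CW_{N'}^{1/2}\mathcal D_n$. For small $\varepsilon_*$, the last two groups of terms are absorbed by $c_*\mathcal D_n$. \qed

\subsection{The proof of Lemma \ref{nonlin}}

Products become convolutions in $k$. The first bound follows from \eqref{Gam}, the embedding $H^2_v\subset L^\infty_v$ and Young's inequality.

For $|\alpha|\le N$ put $g_\alpha=\partial_x^\alpha g+\frac em(E+v\times B)\cdot\nabla_v\partial_x^\alpha f$. The added operator is skew-symmetric, so $(\partial_x^\alpha g,\partial_x^\alpha f)=(g_\alpha,\partial_x^\alpha f)$. We use
\[
\jk^N\lesssim\langle k_1\rangle^N+\langle k_2\rangle^N,\qquad|k^\alpha-k_2^\alpha|\lesssim\langle k_1\rangle^N+|k_1|\langle k_2\rangle^{N-1}\qquad(k=k_1+k_2),
\]
and put the factor with few derivatives in $L^1_k$. In \eqref{Gam} that factor takes the $L^\infty_v$ norm. This gives $\|\jv^2g_\alpha\|\lesssim\Upsilon$, which controls the pairing with $\partial_x^\alpha h$.

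In the pairing with $\partial_x^\alpha\PP f$, the collision term drops out and $\nabla_v$ can be moved onto the Gaussians. Hence $\|\PP g_\alpha\|\lesssim\|z\|_Y\|z\|_{H^N}$, and the last bound of the lemma follows. The bound on $|\hat g|_{-1}$ is obtained in the same way, by moving $\nabla_v$ onto $\psi$ and using $\|z\|_Y\lesssim A$. \qed

\subsection{The proof of the key estimate \eqref{Lyap}}

Consider a mode and its moments
\begin{gather*}
\Theta=\langle f,m(v\otimes v-\tfrac13|v|^2I)\sqrt\mu\rangle,\qquad\Xi=\langle f,(m|v|^2-5)v\sqrt\mu\rangle,\\
J_s=\frac{m_s}{n_s}\int v\sqrt{\mu_s}f_s\,dv,\qquad J=\frac1Z\sum_sn_se_sJ_s.
\end{gather*}
Then $|\Theta|+|\Xi|+|j|\lesssim|h|_\nu$ and $|J_s|\lesssim|b|+|h|_\nu$. Put
\[
\Sigma=k\otimes b+b\otimes k-\tfrac23(k\cdot b)I,\qquad p_s=a_s+2c,\qquad\pi_s=p_s-e_s\rho/Z.
\]
We have $|\Sigma|\sim|k||b|$. By neutrality, $\sum_sn_se_sp_s=\rho$ and $\sum_sn_se_s\pi_s=0$. Taking moments of the kinetic equation gives, up to errors $O(\jk|h|_\nu)$,
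\begin{gather*}
\Theta'=-i\Big(\sum_sn_s\Big)\Sigma,\qquad\Xi'=-10i\Big(\sum_s\frac{n_s}{m_s}\Big)kc,\\
J_s'=-ikp_s+e_s(E+b\times B^\circ),\qquad J'=E+b\times B^\circ-ik\rho/Z.
\end{gather*}
The local conservation laws give
\[
|b'|\lesssim|k||\PP f|+\jk|h|_\nu,\qquad|a_s'|+|c'|\lesssim|k|(|b|+|h|_\nu).
\]

Let $k\ne0$. The functionals
\[
\mathcal G_1=\re\{\langle\Theta,i\Sigma\rangle+\langle\Xi,ikc\rangle\},\qquad\mathcal G_2=\re\sum_sn_s\langle J_s,ik\pi_s\rangle
\]
are $O(|k||z|^2)$, and the equations above yield
\begin{align*}
\mathcal G_1'+c_*|k|^2(|b|^2+|c|^2)&\lesssim\jk^2|h|_\nu^2+|k|^2|h|_\nu|\PP f|,\\
\mathcal G_2'+c_*|k|^2|\pi|^2&\lesssim\jk^2|h|_\nu^2+|k|^2|b|^2.
\end{align*}

For the fields, let $\mathcal A=ik\times B/|k|^2$, and let the subscript $\perp$ denote the component orthogonal to $k$. Then $ik\times\mathcal A=B$ and $\mathcal A'=-E_\perp$. Using $ik\cdot D=\rho$, we find
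\begin{align*}
\langle D,\mathcal A\rangle'&=\langle H,B\rangle-\langle D_\perp,E\rangle-\langle j,\mathcal A\rangle,\\
\langle J,D+D_\perp\rangle'&=\langle E,D+D_\perp\rangle+|\rho|^2/Z+O\big((|b|+|h|_\nu)(\jk|y|+|h|_\nu)\big).
\end{align*}
In the real part of the sum, the terms with $D_\perp$ cancel. What remains is exactly the form \eqref{form}, which is at least $(1-|U|)|y|^2$. So
\[
\mathcal G_3=-\re\{\langle D,\mathcal A\rangle+\langle J,D+D_\perp\rangle\}
\]
is $O((1+|k|^{-1})|z|^2)$ and satisfies
\[
\mathcal G_3'+c_*(|y|^2+|\rho|^2)\lesssim\jk^2|b|^2+(\jk^2+|k|^{-2})|h|_\nu^2.
\]

For small $\theta>0$, set
\[
\mathfrak E=\fF+\theta^2\jk^{-4}\mathcal G_1+\theta^3\{\jk^{-4}\mathcal G_2+r(k)\mathcal G_3\}\sim|z|^2.
\]
The errors in $h$ are absorbed by \eqref{modeF} and Lemma \ref{coll}(i). The errors in $b$ are absorbed by the dissipation from $\mathcal G_1$. The mixed error is at most a small multiple of $|h|_\nu^2$ plus $C\theta^4r(k)|\PP f|^2$. This is absorbed too, since $|\PP f|^2\lesssim|\pi|^2+|\rho|^2+|b|^2+|c|^2$. This proves \eqref{Lyap} for $k\ne0$.

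Finally, let $k=0$ on $\T^3$, so that $B=0$ and $E=D$. The states in the range of $\Pi$ are stationary. The orthogonal complement of that range is
\[
\{a_s=c=0,\ \bar mb+D\times B^\circ=0\},
\]
and it is invariant by the linearized conservation laws. So $\Pi$ commutes with $S(t)$. On the complement, $|\PP f|\lesssim|D|$ and $\re\langle b\times B^\circ,D\rangle=|D\times B^\circ|^2/\bar m\ge0$. Hence
\[
\re\langle J,D\rangle'\ge\tfrac12|D|^2-C|h|_\nu^2,
\]
and $\mathfrak E=\fF-\theta\re\langle J,D\rangle$ satisfies \eqref{Lyap} with $r=1$. \qed

\end{document}
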